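\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathsf{R}}
\newcommand{\Lat}{\mathsf{L}}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\PiTwo}{\Pi^{p}_{2}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Ft}{\mathbb{F}_{2}}

\begin{document}

\title[Optimal countermodels for the natural join and inner union]
{The equational theory of the natural join and inner union:
  optimal countermodels, $\PiTwo$-completeness, and no finite basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The tables with columns in $A$ and values in $D$ form a lattice
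  $\R(D,A)$ under the natural join and the inner union. Santocanale
  proved that the equational theory of these relational lattices is
  decidable: an invalid inclusion $t \leq s$ has a countermodel with
  exponentially many columns, hence of triple exponential size.

  We prove that two values and $k^{2}/\log_{2} k$ columns suffice for
  terms of size at most $k$, and that this number of columns is
  optimal up to a constant factor, however many values are allowed.
  In the worst case, the smallest relational lattice refuting an
  inclusion thus has $2^{2^{\Theta(k^{2}/\log k)}}$ elements.

  We also settle two questions left open in that work. The equational
  theory of relational lattices is $\PiTwo$-complete, and it has no
  finite basis, nor any basis in finitely many variables.
\end{abstract}

\maketitle

\section{Introduction}

Two tables of a database can be combined by the natural join, which
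glues the rows that agree on the shared columns, or by the inner
union, which keeps only the shared columns and collects the rows of
both tables. Writing $\land$ and $\vee$ for these operations, we have
for example:
\begin{center}\small
  \begin{tabular}{|ll|}\hline Course & Room\\\hline
    Logic & 1\\ Algebra & 2\\\hline\end{tabular}
  $\;\land\;$
  \begin{tabular}{|ll|}\hline Room & Wing\\\hline
    1 & East\\ 3 & West\\\hline\end{tabular}
  $\;=\;$
  \begin{tabular}{|lll|}\hline Course & Room & Wing\\\hline
    Logic & 1 & East\\\hline\end{tabular}
\end{center}
The inner union of the same two tables has the single column Room,
with rows $1,2,3$. The tables whose columns belong to $A$ and whose
entries belong to $D$ form in this way a lattice $\R(D,A)$, called a
relational lattice. This observation is due to Tropashko and Spight
\cite{Tro05,ST08}, who put these lattices forward as an alternative to
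Codd's algebra \cite{Codd70}.

Litak, Mikul\'as, and Hidders \cite{LMH16} proposed axioms for
relational lattices expanded by a constant, and showed that the
quasiequational theory of the expansions is undecidable. Santocanale
proposed four equations in the pure lattice signature \cite{San16},
and showed that in this signature the quasiequational theory is still
undecidable and has no finite basis \cite{San17}.

The work closest to ours is \cite{San18}, where Santocanale proved
that the \emph{equational} theory is decidable. His main theorem says
that an invalid inclusion $t \leq s$ between terms of size at most $k$
fails in a relational lattice with at most $k$ values and
exponentially many columns; the proof gives $2^{(k^{2}+3k)/2}$
columns. The size of this lattice is bounded by a triple exponential
in $k$. He left open the complexity of the theory and the existence of
a finite basis. We know of no later improvement of the bound, and of
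no answer to either question.

Our main result, Theorems~\ref{thm:upper} and~\ref{thm:lower}, is the
optimal form of that theorem: \emph{for $k \geq 4$, an invalid
  inclusion between terms of size at most $k$ fails in a lattice
  $\R(\set{0,1},B)$ with $|B| \leq k^{2}/\log_{2} k$; and some invalid
  inclusions of this size require $\Omega(k^{2}/\log k)$ columns, whatever
  the set of values.} We then answer both questions: \emph{the
  equational theory of relational lattices is $\PiTwo$-complete}
(Theorem~\ref{thm:complete}) \emph{and has no basis in finitely many
  variables} (Theorem~\ref{thm:nfb}). The lower bounds use only
$\land$ and $\vee$.

These results bear on query optimization in two ways. First, Sagiv and
Yannakakis \cite{SY80} showed that equivalence of
select-project-join-union expressions is $\PiTwo$-complete when the
columns of each table are given. A lattice equation quantifies over
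all possible sets of columns as well, and this extra quantifier turns
out to cost nothing. Secondly, no finite set of valid equations, used
as rewriting rules, accounts for all the valid equations.

As for the methods, we start from the tableaux of \cite{San18} and
turn them into canonical databases in the manner of \cite{CM77,SY80}.
The new point is that each column of such a database imposes
\emph{linear} equations on a possible proof of $s$, and that these
equations do not depend on the choices made at the joins of $s$. We
can then discard dependent equations, as is done in the sparsification
of constraint satisfaction problems \cite{JP19}. For the lower bounds
we simulate empty tables by means of the two sides of the distributive
law, a pair of terms already exploited in the equation (Unjp) of
\cite{San16}. The proof that there is no finite basis follows the
classical scheme of finding algebras outside a variety whose small
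subalgebras lie inside it, see e.g.\ \cite{Jon91}. Our algebras are
lattices of frames \cite{San16,San17}, and our frames use a parity
twist in the style of Tseitin \cite{Tse68} and of Cai, F\"urer, and
Immerman \cite{CFI92}.

\smallskip

The plan of the paper is the following. Sections~\ref{sec:notions}
and~\ref{sec:rel} fix the notation. Section~\ref{sec:frames} presents
the lattices of frames and the simulation of empty tables. We build
small countermodels in Section~\ref{sec:upper} and prove their
optimality in Section~\ref{sec:lower}. Section~\ref{sec:hard} deals
with complexity and Section~\ref{sec:nfb} with axiomatizability. Some
remaining questions are collected in Section~\ref{sec:concl}.

\section{Elementary notions on lattices and terms}
\label{sec:notions}

We refer to \cite{DP02} for lattice theory. We write $2$ for
$\set{0,1}$ and $\sd$ for symmetric difference; logarithms are in base
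two.

\emph{Terms} are built from variables and the constants $\bot,\top$ by
the binary operations $\land$ and $\vee$. A term is \emph{pure} if it
contains no constant. The \emph{size} $|t|$ of $t$ is the number of
nodes of its syntax tree. We use a node also to denote the subterm
rooted at it. An \emph{assignment} $\tau$ maps variables to the
two-element lattice $2$, and $t(\tau)$ is the resulting value of $t$.
Assignments are ordered pointwise, and $t(\tau)$ is monotone in
$\tau$.

An \emph{inclusion} $t \leq s$ holds in a lattice if it is true under
every valuation, and \emph{fails} there otherwise. It amounts to the
equation $t \vee s = s$, while an equation amounts to two inclusions.
We may therefore restrict our attention to inclusions.

We use one result from complexity theory \cite{Sto76,Wra76}: deciding
the truth of a quantified Boolean formula
$\forall p_{1}\dots p_{n}\,\exists p_{n+1}\dots p_{N}\,\psi$, with
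$\psi$ in 3-CNF, is $\PiTwo$-complete under polynomial-time many-one
reductions.

\section{The relational lattices $\R(D,A)$}
\label{sec:rel}

Let $A$ be a set of columns and $D$ a nonempty set of values. For
$f,g \in D^{A}$ put
$\delta(f,g) := \set{a \in A \mid f(a) \neq g(a)}$. For
$\alpha \subseteq A$, a set $X \subseteq D^{A}$ is
\emph{$\alpha$-closed} if $g \in X$ and $\delta(f,g) \subseteq \alpha$
imply $f \in X$. Let $\langle\alpha\rangle X$ be the least
$\alpha$-closed set containing $X$.

We use the representation of \cite[Lemma~2.1]{LMH16}, as in
\cite{San16,San18}. The elements of $\R(D,A)$ are the pairs
$(\alpha,X)$ with $X$ an $\alpha$-closed set, ordered by componentwise
inclusion. Such a pair stands for the table with header
$A \setminus \alpha$ that lists the restrictions of the members of
$X$. The operations are
\begin{equation}
  \label{eq:ops}
  \begin{aligned}
    (\alpha,X) \land (\beta,Y) & = (\alpha \cap \beta,\; X \cap Y)\,,\\
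    (\alpha,X) \vee (\beta,Y)
    & = (\alpha \cup \beta,\; \langle\alpha\cup\beta\rangle(X \cup Y))
    = (\alpha \cup \beta,\; \langle\beta\rangle X \cup \langle\alpha\rangle Y)\,.
  \end{aligned}
\end{equation}
The last equality holds because
$\langle\alpha\cup\beta\rangle = \langle\alpha\rangle\langle\beta\rangle
= \langle\beta\rangle\langle\alpha\rangle$. We use these formulas
without further mention.

When a valuation is understood, $(\alpha(u),X(u))$ denotes the value
of the term $u$, and the members of $X(u)$ are called the \emph{rows}
of $u$. The \emph{type} of a column $a$ is the assignment $\tau_{a}$
such that $\tau_{a}(x) = 1$ if and only if $a \in \alpha(x)$. For every
term $u$,
\[
  a \in \alpha(u) \quad\text{if and only if}\quad u(\tau_{a}) = 1\,.
\]
An inclusion is \emph{valid} if it holds in all the lattices
$\R(D,A)$. We denote by $\Var$ the variety of lattices that they
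generate.

\section{Lattices from frames}
\label{sec:frames}

\subsection{The lattice of a frame}

The construction and the lemma of this subsection come from
\cite{San16,San17}.

\begin{definition}
  A \emph{frame over $A$} is a nonempty set $F$ with equivalence
  relations $E_{\alpha}$, for $\alpha \subseteq A$, such that
  $E_{\emptyset}$ is the equality and
  $E_{\alpha \cup \beta} = E_{\alpha} \circ E_{\beta}$ for all
  $\alpha,\beta$.
\end{definition}

For $X \subseteq F$, let $\langle\alpha\rangle X$ be the union of the
$E_{\alpha}$-classes that meet $X$. The pairs $(\alpha,X)$ with
$\langle\alpha\rangle X = X$ form a lattice $\Lat(F)$, with operations
given by \eqref{eq:ops}. We speak of rows in $\Lat(F)$ too. The set
$D^{A}$ is a frame for the relations $\delta(f,g) \subseteq \alpha$,
and $\Lat(D^{A}) = \R(D,A)$.

A \emph{cover} is a surjection $\pi : F' \to F$ between frames over
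$A$ that, for every $\alpha$, maps each $E_{\alpha}$-class onto an
$E_{\alpha}$-class.

\begin{lemma}
  \label{lem:cover}
  If $\pi : F' \to F$ is a cover, then
  $(\alpha,X) \mapsto (\alpha,\pi^{-1}(X))$ is a lattice embedding of
  $\Lat(F)$ into $\Lat(F')$.
\end{lemma}
\begin{proof}
  The map $\pi^{-1}$ is injective and preserves unions and
  intersections. It commutes with $\langle\alpha\rangle$, because the
  class of $f$ meets $\pi^{-1}(X)$ exactly when the class of $\pi(f)$
  meets $X$.
\end{proof}

Given a frame $F$ over $A$ and a new column $*$, we let $F^{+}$ be the
frame $F \times 2$ over $A \cup \set{*}$ in which
$(f,i) \mathrel{E_{\alpha}} (g,j)$ means that
$f \mathrel{E_{\alpha \cap A}} g$ and that $i = j$ unless
$* \in \alpha$. In particular $(2^{A})^{+} = 2^{A \cup \set{*}}$.

\subsection{Simulating empty tables}

Fix a finite nonempty set $V$ of variables. An \emph{extended term} is
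built by $\land$ and $\vee$ from the symbols $x$ and $x^{\circ}$, for
$x \in V$. If $x$ has the value $(\alpha,X)$, then $x^{\circ}$ has by
definition the value $(\alpha,\emptyset)$, the empty table with the
same header. A term built only from symbols $x^{\circ}$ has no row.

\begin{definition}
  Let $t,s$ be extended terms. We say that $t$ \emph{entails} $s$ in
  $\Lat(F)$ if $s$ has a row under every valuation under which $t$ has
  a row.
\end{definition}

For each $x \in V$ take fresh variables $x',x'',x'''$ and put
\[
  x^{+} := x' \land (x'' \vee x''')\,,\qquad
  x^{-} := (x' \land x'') \vee (x' \land x''')\,,\qquad
  \eta := \bigvee_{x \in V} x^{-}\,.
\]
Let $u^{*}$ result from $u$ by replacing each $x$ by $x^{+}$ and each
$x^{\circ}$ by $x^{-}$. We denote by $I(t,s)$ the pure inclusion
$t^{*} \leq s^{*} \vee \eta$. Its size is $O(|t| + |s| + |V|)$.

\begin{proposition}
  \label{prop:sim}
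  Let $t,s$ be extended terms.
  \begin{enumerate}
  \item If $t$ entails $s$ in $\R(D,A)$, then $I(t,s)$ holds in
    $\R(D,A)$.
  \item If $t$ does not entail $s$ in $\Lat(F)$, then $I(t,s)$ fails
    in $\Lat(F^{+})$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (1) Fix a valuation of the fresh variables and put
  $\gamma := \alpha(\eta)$. Since $\alpha(x^{+}) = \alpha(x^{-})$, we
  have $\alpha(u^{*}) \subseteq \gamma$ for all $u$. It remains to show
  that each row $f$ of $t^{*}$ is a row of $s^{*} \vee \eta$, and we may
  assume that $f \notin X(\eta)$. The set
  $K := \langle\gamma\rangle\set{f}$ is then disjoint from $X(\eta)$,
  hence from each $X(x^{-})$.

  For $\alpha \subseteq \gamma$ we have
  $\langle\alpha\rangle(X \cap K) = \langle\alpha\rangle X \cap K$. So
  $\rho(\alpha,X) := (\alpha,X \cap K)$ is a lattice morphism on the
  sublattice of pairs with $\alpha \subseteq \gamma$. Give each $x \in V$
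  the value $\rho(x^{+})$. Then $x^{\circ}$ has the value
  $\rho(x^{-})$, and so each extended term $u$ has the value
  $\rho(u^{*})$. Thus $f$ is a row of $t$. By hypothesis $s$ has a row
  $g$, that is, $g \in X(s^{*}) \cap K$. As
  $\delta(f,g) \subseteq \gamma$, we obtain $f \in X(s^{*} \vee \eta)$.

  (2) Take a valuation in $\Lat(F)$ under which $t$ has a row and $s$
  has none. The map $\iota(\alpha,X) := (\alpha,X \times \set{0})$ is a
  lattice embedding of $\Lat(F)$ into $\Lat(F^{+})$. If $x$ has the
  value $(\alpha,X)$, set
  \[
    x' := (\alpha,X \times \set{0})\,,\qquad
    x'' := (\alpha,X \times \set{1})\,,\qquad
    x''' := (\set{*},\emptyset)\,.
  \]
  Then $x'' \vee x''' = (\alpha \cup \set{*},X \times 2)$, so
  $x^{+} = \iota(x)$, while $x^{-} = (\alpha,\emptyset) = \iota(x^{\circ})$.
  Hence $t^{*}$ has a row, and $s^{*} \vee \eta$ has none.
\end{proof}

\section{Failures with two values and few columns}
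\label{sec:upper}

In this section $t$ and $s$ are ordinary terms of size at most $k$,
where $k \geq 4$. Assignments are defined on the variables of $t$ and
$s$.

\subsection{Selections and coherent families}

\begin{definition}
  A \emph{selection} of a term is a set $S$ of its nodes that contains
  the root, the parent of each of its other nodes, both children of
  each of its meet nodes, exactly one child of each of its join nodes,
  and no leaf $\bot$. For a join node $e \in S$, we denote by $e'$ the
  child in $S$ and by $\lambda_{e}$ the discarded child.
\end{definition}

If $f$ is a row of $t$, then by descending from the root with
\eqref{eq:ops} we find a selection $S$ of $t$ and rows
$f_{p} \in X(p)$, for $p \in S$, such that
\begin{equation}
  \label{eq:tableau}
  f_{\mathrm{root}} = f\,,\qquad f_{q} = f_{p}\,,\qquad
  \delta(f_{e},f_{e'}) \subseteq \alpha(\lambda_{e})\,,
\end{equation}
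whenever $q$ is a child of a meet node $p \in S$ and $e \in S$ is a
join node. Following \cite{San18}, we call this a \emph{tableau for
  $f$} on $S$.

For $s$ we need a description that mentions only the leaves. Let
$\Lambda$ be the set of leaves of $s$ labelled by variables. For a node
$p$ of $s$ and an assignment $\tau$, let $\Lambda_{\tau}(p)$ be the set
of those $\ell \in \Lambda$ in the subtree of $p$ such that all the
nodes of the path from $p$ to $\ell$, ends included, have value $0$
under $\tau$.

\begin{definition}
  Let $R$ be a selection of $s$. A family
  $(b_{\ell})_{\ell \in \Lambda \cap R}$ is
  \emph{$(\tau,d)$-coherent} if it is constant on
  $\Lambda_{\tau}(p) \cap R$ for each $p \in R$, and $b_{\ell} = d$ for
  all $\ell \in \Lambda_{\tau}(\mathrm{root}) \cap R$.
\end{definition}

The sets $\Lambda_{\tau}(p)$ shrink as $\tau$ grows. So a
$(\tau,d)$-coherent family is $(\tau',d)$-coherent for all
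$\tau' \geq \tau$.

\begin{lemma}
  \label{lem:rows}
  Under any valuation in $\R(D,A)$, a function $f \in D^{A}$ is a row
  of $s$ if and only if there are a selection $R$ of $s$ and rows
  $r_{\ell} \in X(\ell)$, for $\ell \in \Lambda \cap R$, such that
  $(r_{\ell}(a))_{\ell}$ is $(\tau_{a},f(a))$-coherent for every
  $a \in A$.
\end{lemma}
\begin{proof}
  We use induction on $s$. The constants are immediate. If $s$ is a
  variable, the condition says that
  $\delta(f,r) \subseteq \alpha(s)$ for some $r \in X(s)$, which means
  $f \in X(s)$.

  Let $s = s_{1} \land s_{2}$. A selection of $s$ consists of the root
  and of selections of $s_{1}$ and $s_{2}$. Since
  $\Lambda_{\tau}(s) = \Lambda_{\tau}(s_{1}) \cup \Lambda_{\tau}(s_{2})$,
  a family is $(\tau,d)$-coherent exactly when its two parts are.

  Let $s = s_{1} \vee s_{2}$. A selection $R$ of $s$ consists of the
  root and of a selection of one $s_{i}$. The set
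  $\Lambda_{\tau}(s) \cap R$ equals $\Lambda_{\tau}(s_{i}) \cap R$ if
  $s(\tau) = 0$, and is empty otherwise. If $f \in X(s)$, then $f$
  agrees outside $\alpha(s)$ with a row $g$ of some $s_{i}$, and the
  rows $r_{\ell}$ obtained for $g$ also serve for $f$. Conversely, let
  $R$ and the $r_{\ell}$ be given. Let $g(a)$ be the common value of the
  $r_{\ell}(a)$ for $\ell \in \Lambda_{\tau_{a}}(s_{i}) \cap R$, and let
  $g(a) := f(a)$ if this set is empty. Then $g \in X(s_{i})$ by
  induction, and $g$ agrees with $f$ outside $\alpha(s)$. Hence
  $f \in X(s)$.
\end{proof}

The next lemma is the key to our bound. Its point is that the subspace
does not depend on the selection.

\begin{lemma}
  \label{lem:linear}
  For each assignment $\tau$ there is a linear subspace
  $W_{\tau} \subseteq \mathbb{Q}^{\Lambda}$ such that, for every
  selection $R$ of $s$ and every $b \in \mathbb{Q}^{\Lambda}$ vanishing
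  outside $R$, the family $(b_{\ell})_{\ell \in \Lambda \cap R}$ is
  $(\tau,0)$-coherent if and only if $b \in W_{\tau}$.
\end{lemma}
\begin{proof}
  Call a node $p$ of $s$ \emph{null} if $p(\tau) = 0$. We define a
  linear form $\phi_{p}$ for each null node. At a leaf
  $\ell \in \Lambda$ we put $\phi_{\ell}(b) := b_{\ell}$, and at a leaf
  $\bot$ we take the zero form. Both children of a null join node are
  null, and we take the sum of their forms. At a null meet node we
  take the form of the leftmost null child. The equations of $W_{\tau}$
  are
  \begin{itemize}
  \item $\phi_{p_{1}} = \phi_{p_{2}}$, for each meet node whose children
    $p_{1},p_{2}$ are both null;
  \item $\phi_{\mathrm{root}} = 0$, if the root is null.
  \end{itemize}

  Let $b$ vanish outside $R$. The form $\phi_{p}$ involves only leaves
  in the subtree of $p$, so $\phi_{p}(b) = 0$ for null $p \notin R$.
  Therefore $b$ satisfies the equations of the meet nodes outside $R$,
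  and $\phi_{e}(b) = \phi_{e'}(b)$ at each null join node $e \in R$. By
  induction from the leaves, for each null $p \in R$ we have
  $\phi_{p}(b) = b_{\ell}$ for some $\ell \in \Lambda_{\tau}(p) \cap R$.
  So coherence implies all the remaining equations.

  Conversely, let $b \in W_{\tau}$. Then $\phi_{p}(b) = \phi_{q}(b)$
  whenever $p,q \in R$ are null and $q$ is a child of $p$. Hence
  $b_{\ell} = \phi_{p}(b)$ for every $\ell \in \Lambda_{\tau}(p) \cap R$.
  Together with the equation of the root, this gives coherence.
\end{proof}

\subsection{Preservation of the failure in a lattice $\R(2,B)$}

Fix a selection $S$ of $t$. We say that a node is \emph{below} $e$ if
it is a proper descendant of $e$.

\begin{definition}
  A \emph{test} is a pair $(e,\tau)$, where $e$ is a join node of $S$
  and $\lambda_{e}(\tau) = 1$. A \emph{match} is a pair $(R,h)$, where
  $R$ is a selection of $s$ and $h$ sends each
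  $\ell \in \Lambda \cap R$ to a leaf in $S$ labelled by the same
  variable. Given a match, let $b^{e} \in \mathbb{Q}^{\Lambda}$ be the
  characteristic vector of
  $\set{\ell \in \Lambda \cap R \mid h(\ell) \text{ is below } e}$. The
  match \emph{passes} the test $(e,\tau)$ if $b^{e} \in W_{\tau}$.
\end{definition}

\begin{lemma}
  \label{lem:sound}
  Suppose that, under some valuation in $\R(D,A)$, there is a tableau
  for $f$ on $S$. If some match passes all the tests, then $f$ is a row
  of $s$.
\end{lemma}
\begin{proof}
  Let $(R,h)$ be such a match. We apply Lemma~\ref{lem:rows} with
  $r_{\ell} := f_{h(\ell)}$. Fix a column $a$ and put
  $\tau := \tau_{a}$. Say that the edge from $e$ to $e'$ is \emph{cut}
  if $(e,\tau)$ is a test. By \eqref{eq:tableau}, the value $f_{p}(a)$
  is constant along each path in $S$ that has no cut edge. By
  Lemma~\ref{lem:linear}, for each test $(e,\tau)$ the restriction of
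  $b^{e}$ to $R$ is $(\tau,0)$-coherent.

  If $\ell_{1},\ell_{2} \in \Lambda_{\tau}(p) \cap R$, it follows that
  $h(\ell_{1})$ and $h(\ell_{2})$ lie on the same side of each cut edge.
  Hence $r_{\ell_{1}}(a) = r_{\ell_{2}}(a)$. If
  $\ell \in \Lambda_{\tau}(\mathrm{root}) \cap R$, then no cut edge
  separates $h(\ell)$ from the root of $S$, and so $r_{\ell}(a) = f(a)$.
\end{proof}

\begin{lemma}
  \label{lem:canonical}
  Let $B$ be a set of tests. If no match passes all the tests in $B$,
  then $t \leq s$ fails in $\R(2,B)$.
\end{lemma}
\begin{proof}
  For $p \in S$, define $g_{p} \in 2^{B}$ by letting $g_{p}(e,\tau) = 1$
  exactly when $p$ is below $e$. Consider the valuation
  \begin{align*}
    \alpha(x) & := \set{(e,\tau) \in B \mid \tau(x) = 1}\,,\\
    X(x) & := \langle\alpha(x)\rangle
    \set{g_{p} \mid p \in S \text{ is a leaf labelled } x}\,.
  \end{align*}
  The column $(e,\tau)$ has type $\tau$. We have $g_{q} = g_{p}$ if $q$
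  is a child of a meet node $p$. At a join node $e$, the functions
  $g_{e}$ and $g_{e'}$ differ only at columns $(e,\tau)$, and these
  belong to $\alpha(\lambda_{e})$. By induction from the leaves,
  $g_{p} \in X(p)$ for all $p \in S$. In particular, the zero function
  $g_{\mathrm{root}}$ is a row of $t$.

  Suppose that it is a row of $s$, and take $R$ and the $r_{\ell}$ from
  Lemma~\ref{lem:rows}. Each $r_{\ell}$ agrees outside $\alpha(\ell)$
  with some $g_{h(\ell)}$, where $h(\ell) \in S$ is a leaf with the same
  label as $\ell$. This defines a match. For $(e,\tau) \in B$ we have
  $r_{\ell}(e,\tau) = b^{e}_{\ell}$ whenever $\ell$ has value $0$ under
  $\tau$, and coherence involves no other leaves. By
  Lemma~\ref{lem:linear} the match passes all the tests in $B$, a
  contradiction.
\end{proof}

\begin{lemma}
  \label{lem:few}
  There is a set $B$ of at most $k^{2}/\log k$ tests such that each
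  match passing the tests in $B$ passes all the tests.
\end{lemma}
\begin{proof}
  For a join node $e \in S$, let $M_{e}$ be the set of minimal
  assignments with $\lambda_{e}(\tau) = 1$. They vanish outside the
  variables of $\lambda_{e}$, so $|M_{e}| \leq 2^{|\lambda_{e}|}$. As
  $\mathbb{Q}^{\Lambda}$ has dimension at most $k$, some
  $N_{e} \subseteq M_{e}$ with $|N_{e}| \leq k$ satisfies
  $\bigcap_{\tau \in N_{e}} W_{\tau} = \bigcap_{\tau \in M_{e}} W_{\tau}$.
  Let $B$ consist of the pairs $(e,\tau)$ with $\tau \in N_{e}$. A match
  passing these tests passes $(e,\tau)$ for all $\tau \in M_{e}$. It
  then passes all the tests, since coherence is preserved as $\tau$
  grows.

  For each integer $n \geq 1$ we have $\min(2^{n},k) \leq nk/\log k$.
  This is clear if $n \geq \log k$. Otherwise $2^{n}/n \leq k/\log k$,
  because $\log k \geq 2$ and the function $2^{y}/y$ is increasing for
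  $y \geq 2$ and takes the same value at $1$ and $2$. Finally, the
  discarded subtrees $\lambda_{e}$ are pairwise disjoint. Therefore
  \[
    |B| \;\leq\; \sum_{e} \min(2^{|\lambda_{e}|},k)
    \;\leq\; \frac{k}{\log k}\sum_{e}|\lambda_{e}|
    \;\leq\; \frac{k^{2}}{\log k}\,. \qedhere
  \]
\end{proof}

These lemmas combine into the first half of our main result.

\begin{theorem}
  \label{thm:upper}
  Let $t,s$ be terms of size at most $k$, where $k \geq 4$. The
  following are equivalent:
  \begin{enumerate}
  \item $t \leq s$ fails in some relational lattice;
  \item either $t \leq s$ fails in the two-element lattice, or there
    are a selection of $t$ and a set of at most $k^{2}/\log k$ tests
    such that no match passes all of them;
  \item $t \leq s$ fails in a lattice $\R(2,B)$ with
    $|B| \leq k^{2}/\log k$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Assume (1) and fix a refuting valuation. If there is a column
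  $a \in \alpha(t) \setminus \alpha(s)$, then $\tau_{a}$ refutes
  $t \leq s$ in the two-element lattice. Otherwise there is
  $f \in X(t) \setminus X(s)$. Take a tableau for $f$, on a selection
  $S$. By Lemma~\ref{lem:sound} no match passes all the tests, and
  Lemma~\ref{lem:few} yields (2). Next, (2) implies (3) by
  Lemma~\ref{lem:canonical} and because $\R(2,\emptyset)$ is the
  two-element lattice. Clearly (3) implies (1).
\end{proof}

\begin{remark}
  \label{rem:size}
  The lattice $\R(2,B)$ has at most $2^{|B| + 2^{|B|}}$ elements. The
  refuting database is far smaller: read as tables, the values of the
  variables in Lemma~\ref{lem:canonical} have at most $k$ rows
  altogether.
\end{remark}

\begin{corollary}
  \label{cor:member}
  The equational theory of relational lattices belongs to $\PiTwo$.
\end{corollary}
\begin{proof}
  Selections, tests, and matches have polynomial size. They can be
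  recognized in polynomial time, and so can the fact that a match
  passes a test. Hence condition (2) is a $\Sigma^{p}_{2}$ description
  of the invalid inclusions.
\end{proof}

\section{Failures that need many columns}
\label{sec:lower}

Let $n,r \geq 1$. We use the variables $o$, $x$, $y_{i,b}$ and
$z_{j,b}$, for $1 \leq i \leq n$, $1 \leq j \leq r$ and $b \in 2$. The
letters $w$ and $m$ range over $\set{0,1}^{n}$ and $\set{0,1}^{r}$,
respectively. Define the extended terms
\begin{align*}
  \kappa_{m} & := \bigwedge_{i}(y^{\circ}_{i,0} \vee y^{\circ}_{i,1})
  \land \bigwedge_{j} z^{\circ}_{j,m_{j}}\,,
  \qquad\quad
  \zeta := \bigvee_{j}(z^{\circ}_{j,0} \land z^{\circ}_{j,1})\,,\\
  s_{0} & := x\,,\qquad\quad
  s_{i} := \bigvee_{b \in 2}
  \bigl((s_{i-1} \vee y^{\circ}_{i,1-b}) \land (o \vee y^{\circ}_{i,b})\bigr)\,,\\
  t & := o \land \bigwedge_{m}(x \vee \kappa_{m})\,,
  \qquad\quad
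  s := o \land (s_{n} \vee \zeta)\,.
\end{align*}
Then $|t| = O(2^{r}(n+r))$ and $|s| = O(2^{n} + r)$. Given a valuation
in $\R(D,A)$, put
\[
  B_{w,m} := \alpha(\kappa_{m}) \setminus
  \Bigl(\alpha(\zeta) \cup \bigcup_{i}\alpha(y_{i,1-w_{i}})\Bigr)\,.
\]
A column of $B_{w,m}$ lies in $\alpha(y_{i,b})$ exactly when
$b = w_{i}$, and in $\alpha(z_{j,b})$ exactly when $b = m_{j}$. These
$2^{n+r}$ sets are therefore pairwise disjoint.

\begin{lemma}
  \label{lem:block}
  If $f \in X(o)$, $g \in X(x)$, and
  $\delta(f,g) \subseteq \alpha(\kappa_{m}) \setminus B_{w,m}$ for some
  $w$ and $m$, then $f \in X(s)$.
\end{lemma}
\begin{proof}
  Let $g_{0} := g$, and let $g_{i}$ agree with $f$ on
  $\alpha(y_{i,1-w_{i}})$ and with $g_{i-1}$ elsewhere. Then
  \[
    \delta(g_{i-1},g_{i}) \subseteq \alpha(y_{i,1-w_{i}})\,,\qquad
    \delta(f,g_{i}) \subseteq \alpha(\kappa_{m}) \setminus \alpha(y_{i,1-w_{i}})
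    \subseteq \alpha(y_{i,w_{i}})\,.
  \]
  By induction, $g_{i}$ is a row of the joinand $b = w_{i}$ of $s_{i}$.
  The set $\delta(f,g_{n})$ is contained in
  $\alpha(\kappa_{m}) \setminus B_{w,m}$ and avoids all the
  $\alpha(y_{i,1-w_{i}})$, so it is contained in $\alpha(\zeta)$. Hence
  $f \in X(s)$.
\end{proof}

\begin{proposition}
  \label{prop:many}
  The term $t$ entails $s$ in $\R(D,A)$ if $|A| < 2^{n+r}$ or $|D| = 1$.
  It does not entail $s$ in $\R(2,A)$ for
  $A = \set{0,1}^{n} \times \set{0,1}^{r}$.
\end{proposition}
\begin{proof}
  Let $f$ be a row of $t$. Then $f \in X(o)$ and, as $\kappa_{m}$ has no
  row, for each $m$ there is $g \in X(x)$ with
  $\delta(f,g) \subseteq \alpha(\kappa_{m})$. If $|A| < 2^{n+r}$, some
  $B_{w,m}$ is empty. If $|D| = 1$, then $\delta(f,g)$ is empty. In both
  cases Lemma~\ref{lem:block} applies.

  For the second statement, let $\chi_{m} \in 2^{A}$ be the
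  characteristic function of $\set{0,1}^{n} \times \set{m}$, and set
  \begin{align*}
    o & := (\emptyset,\set{0})\,, &
    y_{i,b} & := (\set{(w,m) \mid w_{i} = b},\emptyset)\,,\\
    x & := (\emptyset,\set{\chi_{m} \mid m \in \set{0,1}^{r}})\,, &
    z_{j,b} & := (\set{(w,m) \mid m_{j} = b},\emptyset)\,.
  \end{align*}
  Then $\alpha(\kappa_{m}) = \delta(0,\chi_{m})$, so $0$ is a row of $t$.
  We claim that $\alpha(s_{i}) = \emptyset$, and that each row of $s_{i}$
  is equal to $1$ on a set of the form
  $\set{w \mid w_{1}\dots w_{i} = c} \times \set{m}$, with
  $c \in \set{0,1}^{i}$. This holds for $i = 0$. If it holds for $i-1$,
  then both joinands of $s_{i}$ have empty first component, so each row
  of $s_{i}$ is a row of one of them. A row of the joinand $b$ agrees
  with some row of $s_{i-1}$ on the columns with $w_{i} = b$. This
  proves the claim. Thus $0 \notin X(s_{n})$. Since
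  $\zeta = (\emptyset,\emptyset)$, the term $s$ has no row.
\end{proof}

We obtain the second half of our main result.

\begin{theorem}
  \label{thm:lower}
  There is $c > 0$ such that, for every large enough $k$, some invalid
  inclusion between pure terms of size at most $k$ fails in $\R(D,A)$
  only if $|D| \geq 2$ and $|A| \geq c\,k^{2}/\log k$. Consequently, over
  the invalid inclusions between terms of size at most $k$, the largest
  size of a smallest refuting lattice $\R(D,A)$ is
  $2^{2^{\Theta(k^{2}/\log k)}}$.
\end{theorem}
\begin{proof}
  For $n \geq 2$ take $r := n - \lceil \log n \rceil$, so that
  $2^{n}/(2n) \leq 2^{r} \leq 2^{n}/n$. Both sides of $I(t,s)$ then have
  size at most $C2^{n}$, for an absolute constant $C$. Choose the largest
  $n$ with $C2^{n} \leq k$. By Propositions~\ref{prop:sim}
  and~\ref{prop:many}, the inclusion $I(t,s)$ is invalid, and it fails in
  $\R(D,A)$ only if $|D| \geq 2$ and
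  $|A| \geq 2^{n+r} \geq 4^{n}/(2n) = \Omega(k^{2}/\log k)$.

  Such a lattice contains $(\emptyset,X)$ for every $X \subseteq D^{A}$,
  so it has at least $2^{2^{|A|}}$ elements. The matching upper bound
  comes from Theorem~\ref{thm:upper} and Remark~\ref{rem:size}.
\end{proof}

Two exponentials remain necessary if we allow sublattices or quotients
of relational lattices as countermodels.

\begin{proposition}
  \label{prop:variety}
  Every lattice in $\Var$ in which $I(t,s)$ fails has at least
  $2^{2^{2^{n}}} - 1$ elements. For the inclusions of
  Theorem~\ref{thm:lower}, this number is $2^{2^{\Omega(k)}}$.
\end{proposition}
\begin{proof}
  Fix $m$ and put
  $\mu_{w} := \kappa_{m} \land \bigvee_{i} y^{\circ}_{i,1-w_{i}}$. For
  $U \subseteq \set{0,1}^{n}$ put
  \[
    T_{U} := \bigwedge_{w \in U}(x \vee \mu_{w}) \land
    \bigwedge_{w \notin U}(o \vee \mu_{w})\,,\qquad
    J_{U} := \bigvee_{U' \neq U} T_{U'}\,,
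  \]
  omitting empty meets. We prove two entailments in an arbitrary
  $\R(D,A)$.

  First, $t$ entails $T_{U}$. Let $f \in X(t)$ and take $g \in X(x)$ with
  $\delta(f,g) \subseteq \alpha(\kappa_{m})$. The sets
  $P_{w} := \alpha(\kappa_{m}) \setminus \alpha(\mu_{w})$ are pairwise
  disjoint. So the function equal to $g$ on $\bigcup_{w \in U}P_{w}$ and
  to $f$ elsewhere is a row of $T_{U}$.

  Secondly, $T_{U} \land J_{U}$ entails $s$. Let $h$ be a row of
  $T_{U} \land J_{U}$. There are $U' \neq U$ and $h' \in X(T_{U'})$ with
  $\delta(h,h') \subseteq \alpha(J_{U})$. Pick $w \in U \sd U'$ and put
  $\gamma := \alpha(o) \cup \alpha(x) \cup \alpha(\mu_{w})$. Then
  $\alpha(J_{U}) \subseteq \gamma$. One of $h,h'$ is a row of
  $o \vee \mu_{w}$ and the other is a row of $x \vee \mu_{w}$. So there
  are $f \in X(o)$ and $g \in X(x)$ with $\delta(f,g) \subseteq \gamma$.
  By changing $g$ on $\alpha(x)$ and then $f$ on $\alpha(o)$, we arrange
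  that
  $\delta(f,g) \subseteq \alpha(\mu_{w}) \subseteq \alpha(\kappa_{m}) \setminus B_{w,m}$.
  Lemma~\ref{lem:block} now gives a row of $s$.

  By Proposition~\ref{prop:sim}, the inclusions
  $t^{*} \leq T_{U}^{*} \vee \eta$ and
  $T_{U}^{*} \land J_{U}^{*} \leq s^{*} \vee \eta$ hold throughout
  $\Var$. Under a valuation refuting $I(t,s)$ in a member of $\Var$ we
  must therefore have $T_{U}^{*} \not\leq J_{U}^{*}$ for all $U$. Thus
  none of the $2^{2^{n}}$ elements $T_{U}^{*}$ is below the join of the
  others, and their nonempty subfamilies have distinct joins.
\end{proof}

\section{The complexity of the equational theory}
\label{sec:hard}

Consider a formula
$\Phi = \forall p_{1}\dots p_{n}\,\exists p_{n+1}\dots p_{N}\,\psi$,
where $1 \leq n < N$ and $\psi$ is a nonempty conjunction of nonempty
clauses with at most three literals each. As in \cite{SY80}, unions
will encode the truth values. The additional difficulty is that the
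headers cannot be prescribed. With the variables
$o,x_{0},x_{1},y_{1},\dots,y_{N}$, define
\begin{align*}
  c & := x_{0}^{\circ} \vee x_{1}^{\circ} \vee \bigvee_{j} y_{j}^{\circ}\,,
  \qquad
  c_{i} := x_{0}^{\circ} \vee x_{1}^{\circ} \vee \bigvee_{j \neq i} y_{j}^{\circ}\,,
  \qquad
  L_{i,b} := x_{b} \vee c_{i}\,,\\
  M & := \bigwedge_{C}\;\bigvee_{\sigma}\;
  \bigwedge_{p_{i} \text{ occurs in } C} L_{i,\sigma(p_{i})}\,,\\
  t_{\Phi} & := o \land (x_{0} \vee c) \land (x_{1} \vee c) \land
  \bigwedge_{i \leq n}(L_{i,0} \vee L_{i,1})\,,
  \qquad
  s_{\Phi} := o \land \Bigl(M \vee \bigvee_{i > n} y_{i}^{\circ}\Bigr)\,.
\end{align*}
Here $C$ ranges over the clauses of $\psi$, and $\sigma$ over the
assignments of the variables of $C$ that satisfy $C$.

\begin{lemma}
  \label{lem:qbf}
  If $\Phi$ is true, then $t_{\Phi}$ entails $s_{\Phi}$ in every
  $\R(D,A)$. If $\Phi$ is false, then $t_{\Phi}$ does not entail
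  $s_{\Phi}$ in $\R(2,\set{1,\dots,N})$.
\end{lemma}
\begin{proof}
  Suppose that $\Phi$ is true and let $f$ be a row of $t_{\Phi}$. Both
  $L_{i,0}$ and $L_{i,1}$ have first component $\alpha(c_{i})$. So for
  each $i \leq n$ there is $b_{i}$ with $f \in X(L_{i,b_{i}})$. Extend
  these values to a model $b_{1},\dots,b_{N}$ of $\psi$. For $b \in 2$
  take $g_{b} \in X(x_{b})$ with $\delta(f,g_{b}) \subseteq \alpha(c)$.

  The set $P_{i} := \alpha(c) \setminus \alpha(c_{i})$ is contained in
  $\alpha(y_{i})$, hence in $\alpha(c_{j})$ for all $j \neq i$. In
  particular these sets are pairwise disjoint. Let $h$ agree with
  $g_{b_{i}}$ on $P_{i}$ for each $i > n$, and with $f$ elsewhere. Then
  $\delta(h,f) \subseteq \alpha(c_{i})$ for $i \leq n$, and
  $\delta(h,g_{b_{i}}) \subseteq \alpha(c_{i})$ for $i > n$. Thus $h$ is
  a row of every $L_{i,b_{i}}$, and so of $M$. Since
  $\delta(f,h) \subseteq \bigcup_{i > n}\alpha(y_{i})$, we get
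  $f \in X(s_{\Phi})$.

  Suppose now that $\Phi$ is false. Let $A := \set{1,\dots,N}$ and choose
  $f \in 2^{A}$ such that no model of $\psi$ agrees with $f$ on
  $1,\dots,n$. Put $o := (\emptyset,\set{f})$,
  $x_{b} := (\emptyset,\set{(b,\dots,b)})$ and
  $y_{i} := (\set{i},\emptyset)$. Then
  $L_{i,b} = (A \setminus \set{i},\set{g \mid g(i) = b})$, and $f$ is a
  row of $t_{\Phi}$. The joinands for a given clause have the same first
  component, so the rows of $M$ are exactly the models of $\psi$. By the
  choice of $f$, the term $s_{\Phi}$ has no row.
\end{proof}

\begin{theorem}
  \label{thm:complete}
  The equational theory of relational lattices is $\PiTwo$-complete,
  with or without the constants $\bot$ and $\top$.
\end{theorem}
\begin{proof}
  Membership is Corollary~\ref{cor:member}. The pure inclusion
  $I(t_{\Phi},s_{\Phi})$ can be computed from $\Phi$ in polynomial time.
  By Lemma~\ref{lem:qbf} and Proposition~\ref{prop:sim}, it is valid if
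  and only if $\Phi$ is true.
\end{proof}

\section{Absence of a finite basis}
\label{sec:nfb}

\subsection{The frames $F_{0}$ and $F_{1}$}

Let $n \geq 1$ and $A := \set{p,q,1,\dots,n}$. Let $G$ be the graph
whose vertices are the sets $\sigma \subseteq A$ containing at most one
of $1,\dots,n$. Two vertices $\sigma$ and $\sigma \sd \set{j}$ are
joined by an edge, of \emph{direction} $j$. For any
$\sigma \subseteq A$, let $N(\sigma)$ be the set of directions of the
edges at $\sigma$. Explicitly,
\[
  N(\sigma) =
  \begin{cases}
    A & \text{if } \sigma \subseteq \set{p,q},\\
    \set{p,q,i} & \text{if } \sigma \setminus \set{p,q} = \set{i},\\
    \emptyset & \text{if $\sigma$ is not a vertex.}
  \end{cases}
\]
Notice that $j \in N(\sigma)$ if and only if $j \in N(\sigma \sd \set{j})$.

For $\epsilon$ in the two-element field $\Ft$, let $F_{\epsilon}$ be the
set of pairs $(\sigma,c)$ such that $\sigma \subseteq A$, the vector
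$c \in \Ft^{A}$ vanishes outside $N(\sigma)$, and $\sum_{j} c_{j}$ equals
$\epsilon$ if $\sigma = \set{p,q}$ and $0$ otherwise. Let
$E_{\emptyset}$ be the equality, and put
\begin{align*}
  (\sigma,c) \mathrel{E_{\set{j}}} (\sigma',c')
  & \iff \sigma \sd \sigma' \subseteq \set{j} \text{ and } c_{j} = c'_{j}\,,\\
  (\sigma,c) \mathrel{E_{\alpha}} (\sigma',c')
  & \iff \sigma \sd \sigma' \subseteq \alpha\,,
  \qquad\text{for } |\alpha| \geq 2\,.
\end{align*}

\begin{lemma}
  $F_{0}$ and $F_{1}$ are frames over $A$.
\end{lemma}
\begin{proof}
  The $E_{\alpha}$ are equivalence relations and grow with $\alpha$. So
  it suffices to prove
  $E_{\alpha \cup \beta} \subseteq E_{\alpha} \circ E_{\beta}$ for
  incomparable $\alpha,\beta$. Let
  $(\sigma,c) \mathrel{E_{\alpha \cup \beta}} (\sigma',c')$, and choose
  $\sigma''$ with $\sigma \sd \sigma'' \subseteq \alpha$ and
  $\sigma'' \sd \sigma' \subseteq \beta$. We need a point
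  $(\sigma'',c'')$ such that $c''_{j} = c_{j}$ if $\alpha = \set{j}$, and
  $c''_{l} = c'_{l}$ if $\beta = \set{l}$. This prescribes at most two
  entries, at distinct places, and a prescribed entry outside
  $N(\sigma'')$ is $0$. If $\sigma''$ is not a vertex, take $c'' = 0$.
  Otherwise $|N(\sigma'')| \geq 3$, and a third entry adjusts the sum.
\end{proof}

\begin{lemma}
  \label{lem:untwisted}
  The lattice $\Lat(F_{0}^{+})$ embeds into a relational lattice.
\end{lemma}
\begin{proof}
  Let $z$ map the edges of $G$ to $\Ft$. We define
  $z_{\sigma} \in \Ft^{A}$ by letting its entry $j$ be the value of $z$
  on the edge of direction $j$ at $\sigma$, or $0$ if there is no such
  edge. Let $Z_{j}$ be the vector space of those $z$ that vanish on the
  edges of direction $j$ and for which every $z_{\sigma}$ has sum $0$.

  Put $D := \prod_{j \in A}(2 \times Z_{j})$. For $f \in D^{A}$, let
  $(b^{j},z^{j})$ be the component $j$ of $f(j)$, and define
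  \[
    \pi(f) := (\sigma,z_{\sigma}) \in F_{0}\,,\qquad\text{where }
    \sigma := \set{j \mid b^{j} = 1} \text{ and } z := \sum_{j} z^{j}\,.
  \]
  We show that $\pi$ maps the $E_{\set{j}}$-class of $f$ onto that of
  $\pi(f)$. Changing $f(j)$ changes $\sigma$ at most at $j$, and does not
  change $z$ on the edges of direction $j$. This gives one inclusion.

  For the other, let $(\sigma',c') \mathrel{E_{\set{j}}} \pi(f)$ and put
  $d := c' - z_{\sigma'}$. This vector vanishes at $j$ and outside
  $N(\sigma')$, and it has sum $0$. Pick
  $j_{0} \in \set{p,q} \setminus \set{j}$. For each $l \neq j_{0}$ with
  $d_{l} = 1$, the directions $l$ and $j_{0}$ span a $4$-cycle of $G$
  through $\sigma'$. The characteristic function of this cycle belongs to
  $Z_{j}$. Let $z'$ be the sum of these functions. Then $z'_{\sigma'}$
  agrees with $d$ outside $j_{0}$, and also at $j_{0}$ since both have sum
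  $0$. Replacing $z^{j}$ by $z^{j} + z'$ and adjusting $b^{j}$, we obtain
  a preimage of $(\sigma',c')$ that differs from $f$ at most at $j$.

  In both frames $E_{\alpha}$ is the composite of the $E_{\set{j}}$ with
  $j \in \alpha$. Hence $\pi$ maps $E_{\alpha}$-classes onto
  $E_{\alpha}$-classes for all $\alpha$. It is onto, since $F_{0}$ is a
  single $E_{A}$-class. Thus $\pi$ is a cover. Its product with any
  surjection $D \to 2$ is a cover $D^{A \cup \set{*}} \to F_{0}^{+}$, and
  Lemma~\ref{lem:cover} applies.
\end{proof}

\begin{proposition}
  \label{prop:local}
  If $2^{m} < n + 2$, then every sublattice of $\Lat(F_{1}^{+})$
  generated by $m$ elements embeds into a relational lattice.
\end{proposition}
\begin{proof}
  Two distinct columns $j,j' \in A$ belong to the first components of
  exactly the same generators. Each element $(\alpha,X)$ of the
  sublattice then has both or neither of them in $\alpha$, so
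  $\alpha \cap A \neq \set{j}$.

  Let $\theta : F_{1} \to F_{0}$ add $1$ to $c_{j}$ at the points with
  $\sigma = \set{p,q}$, and fix the other points. As $N(\set{p,q}) = A$,
  this is a well-defined bijection. It preserves and reflects every
  $E_{\alpha}$ with $\alpha \neq \set{j}$. Therefore
  $(\alpha,X) \mapsto (\alpha,(\theta \times \mathrm{id})(X))$ embeds the
  sublattice into $\Lat(F_{0}^{+})$. We conclude by
  Lemma~\ref{lem:untwisted}.
\end{proof}

\subsection{A valid inclusion that fails in $\Lat(F_{1}^{+})$}

Take variables $x_{j},y_{j}$ for $j \in A$, and abbreviate
$u \vee y_{j}^{\circ}$ by $\Diamond_{j}u$. For distinct $j,l \in A$ and
$1 \leq i \leq n$, put
\begin{align*}
  u_{j,l} & := \Diamond_{j}x_{l} \land \Diamond_{l}x_{j}\,, &
  v_{i} & := \Diamond_{q}u_{p,i} \land \Diamond_{p}u_{q,i}\,,\\
  t & := \bigwedge_{j \in A}\Diamond_{j}x_{j}\,, &
  s & := u_{p,q} \land \bigwedge_{i=1}^{n}\Diamond_{i}v_{i}\,.
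\end{align*}

\begin{proposition}
  \label{prop:cube}
  The inclusion $I(t,s)$ is valid, and it fails in $\Lat(F_{1}^{+})$.
\end{proposition}
\begin{proof}
  Let $f$ be a row of $t$ in a lattice $\R(2,B)$, and view $2^{B}$ as a
  vector space over $\Ft$. For each $j \in A$ there is a vector $d_{j}$,
  vanishing outside $\alpha(y_{j})$, with $f + d_{j} \in X(x_{j})$. Then
  $f + d_{j} + d_{l}$ is a row of $u_{j,l}$, so
  $f + d_{p} + d_{q} + d_{i}$ is a row of $v_{i}$, and so
  $f + d_{p} + d_{q}$ is a row of $s$. By Proposition~\ref{prop:sim},
  $I(t,s)$ holds in all the $\R(2,B)$. By Theorem~\ref{thm:upper}, it is
  valid.

  In $\Lat(F_{1})$, put $y_{j} := (\set{j},\emptyset)$ and
  $x_{j} := (\emptyset,\set{(\set{j},0)})$. The point $(\emptyset,0)$ is
  a row of $t$. The terms $u_{j,l}$ and $v_{i}$ have empty first
  component, and each row $(\sigma,c)$ of $u_{j,l}$ satisfies
  $\sigma = \set{j,l}$ and $c_{j} = c_{l} = 0$. For a row of $u_{p,i}$ or
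  $u_{q,i}$ we have $N(\sigma) = \set{p,q,i}$, so the condition on the
  sum forces $c = 0$. A row of $v_{i}$ therefore satisfies
  $\sigma = \set{p,q,i}$ and $c_{p} = c_{q} = 0$, and again $c = 0$. A row
  of $s$ would then satisfy $\sigma = \set{p,q}$ and $c_{j} = 0$ for all
  $j \in A$. No such point exists in $F_{1}$. Thus $t$ does not entail $s$
  in $\Lat(F_{1})$, and Proposition~\ref{prop:sim} applies.
\end{proof}

\begin{theorem}
  \label{thm:nfb}
  The variety $\Var$ has no equational basis in finitely many variables.
  In particular, it is not finitely based.
\end{theorem}
\begin{proof}
  Given $m$, take $n := 2^{m}$. By Proposition~\ref{prop:local}, the
  lattice $\Lat(F_{1}^{+})$ satisfies every valid equation in at most $m$
  variables. By Proposition~\ref{prop:cube}, it does not belong to
  $\Var$.
\end{proof}

\begin{remark}
  The embeddings above remain defined on $\bot$, $\top$ and the header
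  constant $(A \cup \set{*},\emptyset)$ of \cite{LMH16}, and they preserve
  these elements. So $\Lat(F_{1}^{+})$ satisfies all the universal
  sentences in $m$ variables that are true in relational lattices, even
  with these constants. No finite set of such sentences implies all the
  valid pure equations. In particular, the finite systems of axioms
  proposed in \cite{LMH16,San16} are incomplete.
\end{remark}

\section{Conclusions}
\label{sec:concl}

We have determined, up to a constant factor, how many columns are needed
to refute an inclusion in a relational lattice. The same analysis places
the equational theory in $\PiTwo$, where it is complete. Condition (2) of
Theorem~\ref{thm:upper} translates into a quantified Boolean formula of
polynomial size, which gives a route to automated reasoning although no
finite basis exists.

Our tight bound concerns the lattices $\R(D,A)$, as does the theorem of
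\cite{San18}. If arbitrary members of $\Var$ are allowed as
countermodels, Proposition~\ref{prop:variety} and
Theorem~\ref{thm:upper} place the worst-case size between
$2^{2^{\Omega(k)}}$ and $2^{2^{O(k^{2}/\log k)}}$; we have not determined
the top exponent for this variant. It would also be interesting to find a
transparent infinite basis for $\Var$, and to know whether membership of a
finite lattice in $\Var$ is decidable, given that embeddability into a
relational lattice is not \cite{San17}.

\end{document}
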